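\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Global Solvability and Finite-Time Breakdown for Nonlocal Fully
Nonlinear Parabolic Systems and Time-Inconsistent Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei and Pun proved that the nonlocal fully nonlinear parabolic systems arising in
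time-inconsistent stochastic differential games are well-posed for a short time.
Their global theorem assumes an a priori H\"older bound on the highest
derivatives. We prove this bound in one space dimension, for systems of every size
and order, and for scalar second-order equations in the plane without convexity.
We also show that it is false for systems in every dimension $d\ge2$: there is a
smooth, strongly parabolic system of two second-order equations whose Hessian stays
bounded but becomes discontinuous in finite time. This system comes from a smooth,
nondegenerate two-player game, which consequently has no H\"older continuous
equilibrium. In contrast, we construct equilibria on every horizon for zero-sum
games with $d\le2$, and for $m$-player games in any dimension in which each player
has a weak influence on the volatility.
\end{abstract}

\section{Introduction}

We study the lifespan of classical solutions of the nonlocal system
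\begin{equation}\label{main}
\left\{\begin{aligned}
u_s(t,s,y)&=F\big(t,s,y,Ju(t,s,y),Ju(s,s,y)\big),\\
u(t,0,y)&=g(t,y),\qquad 0\le s\le t\le T,\quad y\in\R^d .
\end{aligned}\right.
\end{equation}
The unknown $u$ takes values in $\R^m$, and $Ju=(\partial_Iu)_{|I|\le 2r}$ collects
its derivatives in $y$ up to order $2r$. For each value of the parameter $t$,
\eqref{main} is a parabolic system in $(s,y)$. These systems are coupled through the
diagonal $t=s$, and the coupling involves derivatives of the highest order.

For $r=1$, problem \eqref{main} contains the equilibrium Hamilton--Jacobi--Bellman
(HJB) systems of control problems and games with time-inconsistent (TIC) preferences
\cite{Strotz,BKM}. The diagonal Hessian appears when the diffusion is controlled.
Yong \cite{Yong} and Wei, Yong and Yu \cite{WYY} solved the equation for
uncontrolled diffusion. Lei and Pun obtained small-time well-posedness with
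controlled diffusion, first for one equation \cite{LP1} and then for the general
system \eqref{main} \cite{LP}; see also \cite{LP3}. Their global theorem
\cite[Section 3.3.2]{LP} assumes that the solution stays bounded in a H\"older norm
of order above $2r$. They verified this for a quasilinear class and left the fully
nonlinear case open.

Recently L\"u, Ma and Wang \cite{LMW} proved global well-posedness for a single
decision maker with a controlled, uniformly elliptic diffusion. They treated
degenerate diffusions in \cite{LMW2}. Their arguments use the fact that the diagonal
value solves a scalar Bellman equation. For a game the diagonal equation is neither
scalar nor concave, and to our knowledge the global question has remained open.

We prove the missing bound when $d=1$, for all $m$ and $r$ (Theorem \ref{global}),
and we disprove it for $r=1$, $m\ge2$ and every $d\ge2$ (Theorem \ref{blowup}). Thus
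\emph{for second-order systems of two or more equations, the a priori hypothesis of
\cite{LP} can be dropped if and only if $d=1$.} Some further structure is therefore
needed for games in higher dimensions, and Theorem \ref{hjb} gives a sufficient
condition that does not restrict the horizon or the size of the terminal costs.

Several ingredients come from earlier work. The linearization in the small-time
theory is that of \cite{LP}. Estimating differences in $t$ by a linear theory with
measurable coefficients, and then writing an equation for the diagonal, is the main
idea of \cite{LMW}. We combine it with Simon's scaling method \cite{Simon}, and with
the device, used in \cite{NS,Andrews}, of controlling the time derivative first and
then treating each time slice as an elliptic problem. Self-similar singularities in
the plane were found by Mooney \cite{Mooney} for linear and quasilinear systems in
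divergence form, and by Silvestre \cite{Silvestre} for linear equations with
measurable coefficients. Our fully nonlinear example is also self-similar, but its
construction is different.

The paper is organized as follows.
\begin{description}
\item[Section \ref{games}] describes the games and their equilibrium HJB system.
\item[Section \ref{pde}] contains the linear, small-time and global theory of
\eqref{main}, and the counterexample.
\item[Section \ref{applications}] gives existence and non-existence theorems for
equilibria.
\item[Section \ref{conclusions}] lists what remains open. The proofs are in Appendix
\ref{proofs}.
\end{description}

\section{Nonzero-Sum Time-Inconsistent Stochastic Differential Games}\label{games}

We use the model of \cite[Section 2]{LP} with non-recursive costs. Player
$a\in\{1,\dots,m\}$ chooses a control $\pi^a$ in a compact set $U^a$, and
$\pi=(\pi^a)_a\in U=\prod_aU^a$. The state and the cost of player $a$ at time $s$
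are
\begin{gather*}
dX=b(\tau,X,\pi)\,d\tau+\sigma(\tau,X,\pi)\,dW,\qquad X(s)=y\in\R^d,\\
\mathcal J^a(s,y;\pi)=\mathbb E\Big[\int_s^Th^a(s,\tau,X,\pi)\,d\tau
+g^a(s,X(T))\Big].
\end{gather*}
Let $\Sigma=\frac12\sigma\sigma^\top$. For $p^a\in\R^d$ and $q^a$ in the space
$\Sy^d$ of symmetric matrices, put
\[
\cH^a(t,s,y,\pi,p^a,q^a)=\Sigma(s,y,\pi):q^a+b(s,y,\pi)\cdot p^a+h^a(t,s,y,\pi).
\]
An exponent $\alpha\in(0,1)$ is fixed throughout.

\begin{assumption}\label{ass}
The functions $b,\sigma,h$ are smooth and bounded, with bounded derivatives, and
$\Sigma\ge\lambda I$ for some $\lambda>0$. The map $t\mapsto g(t,\cdot)$ is Lipschitz
into $C^{2+\alpha}(\R^d)$. The static game with costs
$\cH^a(s,s,y,\cdot,p^a,q^a)$ has a Nash point $\phi(s,y,p,q)\in U$, whose derivatives
up to order two are bounded wherever $(p,q)$ is bounded.
\end{assumption}

\subsection{Time-Consistent Nash Equilibrium Point}

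A \emph{H\"older feedback} is a uniformly H\"older continuous map
$\bar\pi:[0,T]\times\R^d\to U$. Given $a$, $s$ and $v\in U^a$, let
$\bar\pi_\epsilon$ be obtained from $\bar\pi$ by replacing $\bar\pi^a$ with $v$ on
$[s,s+\epsilon)$. The state equations for these feedbacks have unique weak solutions
\cite{SV}.

\begin{definition}
A H\"older feedback $\bar\pi$ is a \emph{time-consistent Nash equilibrium} (TC-NE) if
\[
\liminf_{\epsilon\downarrow0}\epsilon^{-1}
\big(\mathcal J^a(s,y;\bar\pi_\epsilon)-\mathcal J^a(s,y;\bar\pi)\big)\ge0
\quad\text{for all } a,\ v\in U^a,\ s<T,\ y\in\R^d.
\]
\end{definition}

\subsection{The Equilibrium HJB System}

With $V(s,y)=u(s,s,y)$, the equilibrium HJB system on $0\le t\le s\le T$ is
\begin{equation}\label{ehjb}
\left\{\begin{aligned}
&u^a_s+\cH^a\big(t,s,y,\bar\pi(s,y),Du^a,D^2u^a\big)=0,\qquad u(t,T,y)=g(t,y),\\
&\bar\pi(s,y)=\phi\big(s,y,DV(s,y),D^2V(s,y)\big).
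\end{aligned}\right.
\end{equation}
The substitution $(t,s)\mapsto(T-t,T-s)$ turns it into a case of \eqref{main} with
$r=1$, and we make this identification freely. We need the following standard fact.

\begin{proposition}\label{verification}
Let $\bar\pi$ be a H\"older feedback, and let $u$ solve the linear system in the first
line of \eqref{ehjb}. Then $\bar\pi$ is a TC-NE if and only if, for all $s<T$ and $y$,
$\bar\pi(s,y)$ is a Nash point for the costs
$\cH^a(s,s,y,\cdot,DV^a(s,y),D^2V^a(s,y))$.
\end{proposition}

\section{Well-posedness and Breakdown for Nonlocal Parabolic Systems}\label{pde}

\subsection{Norms and Banach Spaces}

Write $x=(s,y)$ and $\dist(x,x')=|y-y'|+|s-s'|^{1/2r}$. H\"older continuity in $x$
refers to this distance. The norm of the space $C^l(\R^d)$ of bounded H\"older
functions is $|\cdot|_l$. For $0<S\le T$ let
\[
\Delta_S=\{(t,s):0\le t\le T,\ 0\le s\le\min(t,S)\}.
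\]
For $\beta\in(0,1)$, let $Y^\beta_S$ consist of the bounded maps
$f:\Delta_S\to C^\beta(\R^d)$ that are continuous in the supremum norm, with
$\|f\|_{Y^\beta}=\sup|f(t,s)|_\beta$. Let $X^\beta_S$ consist of the $u$ with
$Ju,u_s\in Y^\beta_S$, and let $\|u\|_{X^\beta}=\|Ju\|_{Y^\beta}+\|u_s\|_{Y^\beta}$.
Interpolation between $C^\beta$ and $C^{2r+\beta}$ gives
\begin{equation}\label{interp}
\|Ju(t,s)-Ju(t,s')\|_\infty\le C\|u\|_{X^\beta}|s-s'|^{\beta/2r}.
\end{equation}
We call $g$ \emph{$\beta$-admissible} if $g(t)$ is bounded in $C^{2r+\beta}$ and
$t\mapsto Jg(t)$ is continuous in the supremum norm.

Let $\cZ$ be the space of jets $z=(z_I)_{|I|\le2r}$, and let $q$ denote the part of
$z$ of order $2r$. A linear map $Az=\sum_IA^Iz_I$ from $\cZ$ to $\R^m$ is
\emph{elliptic} if
\[
(-1)^{r-1}\sum_{|I|=2r}v\cdot A^Iv\;\xi_{i_1}\cdots\xi_{i_{2r}}
\ge\lambda|\xi|^{2r}|v|^2\qquad(\xi\in\R^d,\ v\in\R^m).
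\]
The constant $\lambda>0$ is always the same for all members of a family. For an
invertible $m\times m$ matrix $\Gamma$, the map $\Gamma A\Gamma^{-1}$ has
coefficients $\Gamma A^I\Gamma^{-1}$.

\subsection{Nonlocal Linear Systems}

We use the Schauder theory of Boccia \cite{Boccia} (see also \cite{DZ}) in the
following form.

\begin{itemize}
\item[(S)] Let $A$ be elliptic, and let $A$ and $f$ be measurable in $s\in[0,S]$ and
bounded in $C^\beta(\R^d)$. For $w_0\in C^{2r+\beta}$, the problem $w_s=A\,Jw+f$,
$w(0)=w_0$ has a unique solution that is bounded in $C^{2r+\beta}$, and
$\sup_s|w(s)|_{2r+\beta}\le C(|w_0|_{2r+\beta}+\sup_s|f(s)|_\beta)$. The constant
depends only on $d,m,r,\beta,\lambda,T$ and $\sup_s|A(s)|_\beta$.
\end{itemize}

\begin{proposition}\label{linear}
Let $A,B,f\in Y_S^\beta$, let $g$ be $\beta$-admissible, and let $A$ be elliptic.
Suppose that $\Gamma(A+B)(s,s,y)\Gamma^{-1}$ is elliptic for some $\Gamma(s,y)$ such
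that $\Gamma$ and $\Gamma^{-1}$ are bounded in $C^\beta(\R^d)$. Then
\[
u_s=A\,Ju(t,s,y)+B\,Ju(s,s,y)+f,\qquad u(t,0)=g(t)
\]
has a unique solution in $X^\beta_S$, and
$\|u\|_{X^\beta}\le C(\|f\|_{Y^\beta}+\sup_t|g(t)|_{2r+\beta})$. The constant depends
on the coefficients only through $\lambda$, the stated norms, and the moduli of
continuity of $A$ and $B$ in $(t,s)$.
\end{proposition}

Unlike \cite{LP}, this requires no derivative in $t$, and it restricts $A+B$ only on
the diagonal. The matrix $\Gamma$ is the identity everywhere below except in Theorem
\ref{hjb}(iii).

\subsection{Nonlocal Fully Nonlinear Systems}

Let $F(t,x,z,\bar z)$ be defined for $(z,\bar z)$ in an open convex set
$\cO\subset\cZ\times\cZ$, and put $F^\sharp(x,z)=F(s,x,z,z)$. We use three
hypotheses.
\begin{itemize}
\item[(H1)] On each bounded subset of $\cO$, the functions $F,F_z,F_{\bar z}$ are
bounded, Lipschitz in $(t,z,\bar z)$ and $\alpha$-H\"older in $x$.
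\item[(H2)] The maps $F_z$ and $F^\sharp_z$ are elliptic and bounded by a constant
$\Lambda$, and $F$ is $\Lambda$-Lipschitz in $t$.
\item[(H3)] The $\alpha$-H\"older seminorm of $F^\sharp$ in $x$ is at most
$\Lambda(1+|z|)$. For $|\bar z|\le R$, both $|F_{\bar z}|$ and the $\alpha$-H\"older
seminorm of $F$ in $x$ are at most $\Lambda_R(1+|z|)$.
\end{itemize}
If $\cO$ is bounded, then (H1) implies everything except ellipticity. In particular
the assumptions of \cite[Section 3.3]{LP}, where $\cO$ is a ball, imply (H1)--(H3).

A \emph{solution on $\Delta_S$} is a function $u\in X^\beta_S$, for some
$\beta\in(0,\alpha]$, that satisfies \eqref{main} and whose jets
$\zeta_u=(Ju(t,s,y),Ju(s,s,y))$ lie in $\cO$ at a positive distance from
$\partial\cO$. We always assume the same of the initial jets $(Jg(t,y),Jg(0,y))$.

\subsubsection{Small-time Well-posedness}

\begin{proposition}\label{local}
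Assume (H1). Let $F_z$ be elliptic, and let $\Gamma(z)F^\sharp_z(x,z)\Gamma(z)^{-1}$
be elliptic for some locally Lipschitz, invertible $\Gamma$ on $\cZ$. Let $g$ be
$\beta$-admissible, with $\beta\le\alpha$.
\begin{itemize}
\item[(i)] There is a solution in $X^\beta_\delta$. The time $\delta>0$ depends on $g$
only through $\sup_t|g(t)|_{2r+\beta}$, the modulus of continuity of $Jg$ in $t$, and
the distance of the initial jets from $\partial\cO$.
\item[(ii)] There is at most one solution on any $\Delta_S$.
\item[(iii)] If $g$ is $\alpha$-admissible, every solution $u\in X_S^\beta$ lies in
$X^\alpha_S$. Its norm there is controlled by the data, $\|u\|_{X^\beta}$, and the
modulus of continuity of $Ju$ in $t$.
\end{itemize}
\end{proposition}

\subsubsection{Global Well-posedness}

\begin{theorem}\label{global}
Assume (H1)--(H3), and let $t\mapsto g(t)$ be Lipschitz into $C^{2r+\alpha}$. Suppose
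that one of the following holds:
\begin{itemize}
\item[(a)] $d=1$, with $m$ and $r$ arbitrary;
\item[(b)] $d=2$ and $m=r=1$;
\item[(c)] $m=r=1$, $\cO=\cZ\times\cZ$, and each of $F$ and $F^\sharp$ is concave or
convex in $q$.
\end{itemize}
Then there is a constant $M$, depending only on $F$, $g$ and $T$, such that every
solution on any $\Delta_S$ satisfies $\|u\|_{X^\alpha}\le M$. Consequently, either
\eqref{main} has a unique solution on all of $\Delta_T$, or the jets of the maximal
solution approach $\partial\cO$. If $\cO=\cZ\times\cZ$, the solution is global.
Solutions with data $g$ and $\hat g$ satisfy
$\|u-\hat u\|_{X^\alpha}\le C\sup_t|g(t)-\hat g(t)|_{2r+\alpha}$, where $C$ depends on
the bounds for both data.
\end{theorem}

\begin{remark}
The norm used in \cite{LP} also contains $u_t$ and H\"older seminorms in $s$. Under
the assumptions made there, Theorem \ref{global} bounds that norm too. Indeed, $u_t$
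solves the local system $(u_t)_s=F_zJu_t+F_t$, so (S) bounds $Ju_t$. With
\eqref{interp}, this bounds the $\alpha$-H\"older norm of $\zeta_u$ in $x$. The
equation and the classical Schauder estimate then bound the parabolic H\"older norms
of $u$ and $u_t$.
\end{remark}

\subsubsection{Finite-Time Breakdown}

\begin{theorem}\label{blowup}
Let $d\ge2$, $m\ge2$, $r=1$ and $T_*=1/16$. There are smooth functions
$G:(\Sy^d)^m\to\R^m$, $f(s,y)$ and $g(y)$ with the following properties.
\begin{itemize}
\item[(i)] The derivative $G_q$ is elliptic everywhere. All derivatives of $G$ of
positive order are bounded. The functions $f$ and $g$, and all their derivatives, are
bounded on bounded time intervals.
\item[(ii)] The problem $u_s=G(D^2u)+f(s,y)$, $u(0)=g$ has a smooth solution on
$[0,T_*)\times\R^d$, with $u_s$ and $Ju$ bounded there.
\item[(iii)] The Hessian $D^2u$ has no limit at the point $(T_*,0)$.
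\end{itemize}
\end{theorem}

The function $F=G(q)+f$ satisfies (H1)--(H3), and both ellipticity conditions of
\cite{LP}, on the whole jet space. The jets of $u$ stay in a fixed ball. By uniqueness,
\eqref{main} nevertheless has no solution on $\Delta_T$ for $T\ge T_*$. So neither (a)
nor (b) extends to planar systems.

Here is the idea. The degenerate equation $U_s=\Phi(\lambda_{\min}(D^2U))$, with $\Phi$
increasing, has radial self-similar solutions whose Hessian passes from $0$ to $I$
across a shrinking annulus. Adding a small diffusion $\kappa\Delta U$ can be absorbed
into $\Phi$, except near the two edges of the annulus. A second component, whose
Hessian determines the radius near those edges, corrects the error. The correction has
size $o(\kappa)$, so the coupled system is still elliptic.

\section{Well-posedness of Equilibrium HJB Systems and Examples}\label{applications}

Evaluate the coefficients of the game at $\phi=\phi(s,y,p,q)$, and write
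\[
\hat\Sigma=\Sigma(s,y,\phi),\qquad L^a=b(s,y,\phi)\cdot p^a+h^a(s,s,y,\phi),\qquad
\Psi=(\hat\Sigma,L^1,\dots,L^m).
\]
The following condition expresses a weak influence on the volatility.
\begin{itemize}
\item[(W$_\varepsilon$)] For bounded $p$, the map $\Psi$ is Lipschitz in $(s,y,p)$,
uniformly in $q$. Moreover, for all values of the arguments,
\begin{gather*}
|\Sigma(s,y,\pi)-\Sigma(s,y,\pi')|\le\varepsilon,\qquad
|\Psi(s,y,p,q)-\Psi(s,y,p,q')|\le\varepsilon,\\
(1+|q^a|)\,|\partial_{q^a}\Psi|\le\varepsilon\qquad(a=1,\dots,m).
\end{gather*}
\end{itemize}

\begin{theorem}\label{hjb}
Under Assumption \ref{ass}, system \eqref{ehjb} has a unique solution on the whole
horizon in each of the following cases:
\begin{itemize}
\item[(i)] $m=1$;
\item[(ii)] $d\le2$ and the game is zero-sum, that is, $m=2$, $h^2=-h^1$ and
$g^2=-g^1$;
\item[(iii)] $d$ and $m$ are arbitrary, and (W$_\varepsilon$) holds with
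$\varepsilon\le\varepsilon_0(d,m,\lambda,\sup|\Sigma|)$.
\end{itemize}
The feedback $\bar\pi$ in \eqref{ehjb} is a TC-NE. If the static Nash point is always
unique, it is the only H\"older TC-NE.

If $d=1$ and $m$ is arbitrary, let $\cO$ be a bounded open convex set on which
$F^\sharp_z$ is elliptic and which contains the terminal jets at a positive distance
from its boundary. Then the solution continues until its jets approach $\partial\cO$.
\end{theorem}

Case (i) is due to \cite{LMW}, where $\phi$ need only be Lipschitz. Case (iii) is not
a small-data statement, since $\varepsilon_0$ does not depend on $T$ or $g$. It also
allows the entries $\partial_{q^c}\hat\Sigma:q^a$ of the linearized system to be
arbitrarily large.

\subsection{A Globally Solvable Family of Games}\label{example}

For a Euclidean space $E$, let $\mathbb B(E)$ be the closed unit ball of $E\times\R$,
with points $\mathsf x=(\mathsf x',\mathsf x^0)$. For $q\in E$, the function
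$\mathsf x'\cdot q-\mathsf x^0$ has the unique minimizer
\begin{equation}\label{min}
\mathsf X(q)=\frac{(-q,1)}{\sqrt{1+|q|^2}}\in\mathbb B(E),
\qquad\text{and}\qquad(1+|q|)\,|D\mathsf X(q)|\le2 .
\end{equation}
Let player $a$ choose $\mathsf x_a\in\mathbb B(\Sy^d)$ and
$\mathsf c_a\in\mathbb B(\R^d)$, and let
\begin{gather*}
\Sigma=\Sigma_0(s,y)+\delta\sum_a\mathsf x_a',\qquad b=b_0(s,y)+\sum_a\mathsf c_a',\\
h^a=-w^a(t,s)\,(\delta\mathsf x_a^0+\mathsf c_a^0)+k^a(t,s,y,\mathsf c_{-a})
+\delta\,\ell^a(t,s,y,\mathsf x_{-a}).
\end{gather*}
Here all coefficients are smooth with bounded derivatives, $\Sigma_0$ is uniformly
positive, and $w^a(s,s)=1$. The unique Nash point is $\mathsf x_a=\mathsf X(q^a)$,
$\mathsf c_a=\mathsf X(p^a)$. By \eqref{min}, (W$_\varepsilon$) holds with
$\varepsilon=C\delta$. Hence there is a threshold for $\delta$, independent of
$T,g,w,k$ and $b_0$, below which the game has a unique H\"older TC-NE.

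\subsection{A Game Without a Regular Equilibrium}

Small influence on the volatility is not enough if the costs depend strongly on the
opponent's volatility control.

\begin{theorem}\label{nogame}
Let $d\ge2$ and $T\ge T_*$. For every large $R$ there is a two-player game satisfying
Assumption \ref{ass}, with convex control sets and a unique static Nash point, such
that:
\begin{itemize}
\item[(i)] $F_z$ and $F_z+F_{\bar z}$ are elliptic on the ball $\cO$ of radius $R$
about the origin;
\item[(ii)] the solution of \eqref{ehjb} exists for $s>T-T_*$, and its jets stay in a
ball that does not depend on $R$;
\item[(iii)] the game has no H\"older TC-NE on $[0,T]$.
\end{itemize}
\end{theorem}

The costs in this game do not depend on $t$. The obstruction thus comes from the
interaction of the players, and it is present already in time-consistent games.

\section{Conclusions}\label{conclusions}

For second-order systems with $m\ge2$, the a priori estimate assumed in \cite{LP}
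holds in general exactly when $d=1$. Several cases are not settled here. We have no
counterexample of order $2r\ge4$. For scalar nonconvex equations with $d\ge3$ we prove
nothing; singular elliptic solutions are known for $d\ge5$ \cite{NTV}, and have been
announced for $d=4$ \cite{four}. For nonzero-sum games with $d=1$ and strong volatility
control, we do not exclude an unbounded Hessian or a loss of ellipticity. Finally,
Theorem \ref{nogame} does not rule out equilibria that fail to be H\"older continuous.

\appendix
\section{Proofs of Statements}\label{proofs}

\subsection{Verification, Linear Theory and Small-time Theory}

\begin{proof}[Proof of Proposition \ref{verification}]
By Proposition \ref{linear} with $B=0$, we have $u\in X^\beta_T$ for some $\beta>0$.
Apply It\^o's formula to $\tau\mapsto u^a(s,\tau,X(\tau))$. Under $\bar\pi$ it gives
$\mathcal J^a(s,y;\bar\pi)=V^a(s,y)$. Under $\bar\pi_\epsilon$ it gives
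\[
\mathcal J^a(s,y;\bar\pi_\epsilon)-V^a(s,y)=\mathbb E\int_s^{s+\epsilon}
\big[\cH^a(s,\tau,X,(v,\bar\pi^{-a}),Du^a,D^2u^a)
-\cH^a(s,\tau,X,\bar\pi,Du^a,D^2u^a)\big]d\tau,
\]
with $u^a$ evaluated at $(s,\tau,X(\tau))$. The bracket is a bounded continuous
function of $(\tau,X(\tau))$. After division by $\epsilon$, the right side therefore
tends to the value of the bracket at $(s,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Subtracting $g(t)$, we may assume $g=0$.

\emph{The case $B=0$.} Apply (S) for each $t$. The difference of the solutions for $t$
and $t'$ solves a system of the same kind. By interpolation, its source tends to zero
in $C^{\beta/2}$ as $t'\to t$. So (S) with exponent $\beta/2$ gives continuity in $t$,
and $u\in X^\beta_S$.

\emph{Frozen coefficients.} Replace $A,B$ by their values $A_0(y),B_0(y)$ at $t=s=0$.
Solve successively, with zero initial data,
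\[
w_s(t,s)=A_0Jw(t,s)+f(t,s),\qquad p_s(s)=(A_0+B_0)Jp(s)+B_0Jw(s,s).
\]
The second problem is covered by (S): if $\tilde\Gamma$ is a fine mollification of
$\Gamma(0,\cdot)$, then $\tilde\Gamma p$ solves an elliptic system with $C^\beta$
coefficients. The sum $u=w+p$ solves the frozen problem and satisfies the estimate.
If $f=0$, then (S) shows that any solution is independent of $t$. It therefore solves
the equation for $p$ with $w=0$, and vanishes.

\emph{The general case.} On the triangle $0\le s\le t\le\delta$, the differences
$A-A_0$ and $B-B_0$ are bounded in $C^\beta$ and uniformly small. Also
$\|Ju\|_\infty\le C\delta^{\beta/2r}\|u\|_{X^\beta}$ by \eqref{interp}. We use
\begin{equation}\label{product}
|\varphi\psi|_\beta\le\|\varphi\|_\infty|\psi|_\beta+|\varphi|_\beta\|\psi\|_\infty .
\end{equation}
It shows that $u\mapsto(A-A_0)Ju+(B-B_0)Ju(s,s)$ has small norm from $X^\beta$ to
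$Y^\beta$ when $\delta$ is small. A Neumann series gives unique solvability on the
triangle. This determines $Ju(s,s)$ for $s\le\delta$, and the case $B=0$ extends the
solution uniquely to $\Delta_\delta$. We restart at $s=\delta$. The step $\delta$
depends only on the stated quantities, so finitely many steps reach $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(i) Write $F[u]=F(t,x,\zeta_u)$ and $DF=(F_z,F_{\bar z})$. Let
$\zeta_g=(Jg(t,y),Jg(s,y))$, which lies in $\cO$ for small $s$. The operator
$\mathcal Lu=DF(t,x,\zeta_g)\,\zeta_u$ satisfies the hypotheses of Proposition
\ref{linear}, because $F_z+F_{\bar z}=F^\sharp_z$ on the diagonal. On the set
\[
\{u\in X_\delta^\beta:\ u(t,0)=g(t),\ \|u-g\|_{X^\beta}\le R\},
\]
let $\mathcal Tu$ be the solution $U$ of $U_s=\mathcal LU+F[u]-\mathcal Lu$,
$U(t,0)=g(t)$. By \eqref{interp}, $|\zeta_u-\zeta_g|\le CR\delta^{\beta/2r}$, so
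$\mathcal T$ is defined for small $\delta$. For $u,\hat u$ in the set,
\[
F[u]-F[\hat u]-\mathcal L(u-\hat u)=K(\zeta_u-\zeta_{\hat u}),\quad
K=\int_0^1\big(DF(t,x,\theta\zeta_u+(1-\theta)\zeta_{\hat u})
-DF(t,x,\zeta_g)\big)d\theta .
\]
We have $\|K\|_\infty\le C(R)\delta^{\beta/2r}$ and $|K|_\beta\le C(R)$, while
$\|\zeta_u-\zeta_{\hat u}\|_\infty\le C\delta^{\beta/2r}\|u-\hat u\|_{X^\beta}$. By
\eqref{product} and Proposition \ref{linear}, $\mathcal T$ has Lipschitz constant
$C(R)\delta^{\beta/2r}$. Moreover $\|\mathcal Tg-g\|_{X^\beta}\le C$, independently of
$R$ and $\delta$. Take $R=2C$ and then $\delta$ small. The map $\mathcal T$ is then a
contraction of the set into itself.

(ii) Since $\cO$ is convex, the difference of two solutions solves a homogeneous linear
system with coefficients $\int_0^1DF(t,x,\theta\zeta_u+(1-\theta)\zeta_{\hat u})d\theta$.
On the diagonal, $A+B$ is an average of $F_z^\sharp$. Suppose the solutions agree for
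$s\le S_1$. Their diagonal jets are uniformly close for a short time afterwards, so
Proposition \ref{linear} applies there, with $\Gamma=\Gamma(Ju(s,s,y))$ and $\lambda/2$.
Thus they agree beyond $S_1$.

(iii) For small $h\in\R^d$, the difference $\omega=u(t,s,y+h)-u(t,s,y)$ solves a linear
system of the kind in (ii), with source
\[
f_h=F(t,s,y+h,\zeta_u(t,s,y+h))-F(t,s,y,\zeta_u(t,s,y+h)).
\]
The function $F(t,s,y+h,\zeta)-F(t,s,y,\zeta)$ and its derivative in $\zeta$ are
$O(|h|^\alpha)$. Its increment between $y$ and $y'$ is
$O(\min(|h|,|y-y'|)^\alpha)$. Hence $|f_h|_\beta\le C|h|^{\alpha-\beta}$, and the same
bound holds for $|\omega(t,0)|_{2r+\beta}$. Proposition \ref{linear} gives
$|J\omega|_\beta\le C|h|^{\alpha-\beta}$. So the second differences of $Ju$ with step
$h$ are $O(|h|^\alpha)$. As $0<\alpha<1$, this bounds $Ju$ in $C^\alpha$. The equation
then bounds $u_s$ in $C^\alpha$.
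\end{proof}

\subsection{The A Priori Estimate}

In this subsection we are in one of the cases (a)--(c). Let $\mathcal A$ be the compact
convex set of elliptic maps of norm at most $\Lambda$.

\begin{lemma}\label{measurable}
There is $\gamma\in(0,\min(\alpha,\frac12)]$ with the following properties, for every
measurable $A(s,y)\in\mathcal A$. For $m=r=1$ they hold in every dimension.
\begin{itemize}
\item[(i)] Let $Jw$ and $w_s$ be bounded, and let $w_s=A\,Jw+f$ a.e.\ on
$[0,S]\times\R^d$. Then $\sup_s|w(s)|_\gamma\le C(|w(0)|_{2r}+\|f\|_\infty)$.
\item[(ii)] Let $\omega$ be a classical solution of $\omega_s=A\,D^{2r}\omega$ on
$(-\infty,0]\times\R^d$. Suppose that $D^{2r}\omega$ is bounded and that
$|\omega|\le C(1+\dist(x,0))^\beta$ with $\beta<\gamma$. Then $\omega$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we subtract $w(0)$, so we may assume $w(0)=0$.

Let $m=r=1$. The maximum principle bounds $w$, which we extend by zero to $s<0$. The
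Krylov--Safonov estimate \cite[Chapter VII]{Lieb} bounds a H\"older norm on a cylinder
by the suprema of the solution and the source on the doubled cylinder. This gives (i).
Applied on cylinders of radius $R\to\infty$, it gives (ii).

Let $d=1$, and write $\|\cdot\|$ for the norm of $L^2(\R)$. Suppose that
$v\in L^2(0,S;H^{2r})\cap H^1(0,S;L^2)$, $v(0)=0$, and
\[
|v_s-A^{\rm top}\partial^{2r}v|\le C\sum_{j<2r}|\partial^jv|+|k|,
\]
where $A^{\rm top}$ is the leading coefficient of $A$. In one dimension, ellipticity
means that $(-1)^{r-1}A^{\rm top}$ is positive definite. Using interpolation for the
lower derivatives, we get
\begin{align*}
\tfrac{d}{ds}\|\partial^rv\|^2&=2(-1)^r\langle v_s,\partial^{2r}v\rangle
\le-\lambda\|\partial^{2r}v\|^2+C(\|v\|^2+\|k\|^2),\\
\tfrac{d}{ds}\|v\|^2&\le2\|v\|\,\|v_s\|
\le\lambda\|\partial^{2r}v\|^2+C(\|v\|^2+\|k\|^2).
\end{align*}
Adding, and using Gronwall's lemma and $H^r\subset C^{1/2}$, we obtain
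\begin{equation}\label{energy}
\sup_s|v(s)|_{1/2}^2\le C\int_0^S\|k\|^2ds .
\end{equation}
All derivatives of $\cosh$ are bounded by $\cosh$. So \eqref{energy} applies to
$v=w/\cosh(y-y_0)$ with $k=f/\cosh(y-y_0)$. Since $y_0$ is arbitrary, (i) follows.

For (ii), let $\omega_R=R^{-\beta}\omega(R^{2r}s,Ry)$ with $R\ge1$. Then
$|\omega_R|\le C(1+|y|)^\beta$ for $-2\le s\le0$. Take a smooth $\chi(s)$ with
$\chi(-2)=0$ and $\chi=1$ on $[-1,0]$. Apply \eqref{energy} on $[-2,0]$ to
$v=\chi\omega_R/\cosh y$, with $k=\chi'\omega_R/\cosh y$. Scaling back gives
$|\omega(s,y)-\omega(s,y')|\le CR^{\beta-1/2}|y-y'|^{1/2}$ for large $R$. Thus $\omega$
does not depend on $y$, and then $\omega_s=0$.
\end{proof}

\begin{lemma}\label{liouville}
There is $\beta\in(0,\gamma)$ with the following property. Let $W$ be defined on
$(-\infty,0]\times\R^d$, and let $P=W_s$ and $Q=D^{2r}W$ have finite $\beta$-H\"older
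seminorms in $x$. Suppose that for all $x,x'$ there is $A\in\mathcal A$ with
\begin{equation}\label{two}
P(x')-P(x)=A\,(Q(x')-Q(x)).
\end{equation}
In case (c), suppose also that for each $x$ there is $A(x)\in\mathcal A$ with
$P(x')-P(x)\le A(x)(Q(x')-Q(x))$ for all $x'$, or that this holds with the reverse
inequality throughout. Then $Q(0,\cdot)$ is constant.
\end{lemma}

\begin{proof}
Since $\mathcal A$ is compact, $A$ in \eqref{two} can be chosen measurably. For $h>0$,
the function $W(s,y)-W(s-h,y)$ satisfies the hypotheses of Lemma \ref{measurable}(ii),
so it is constant. Dividing by $h$ and letting $h\to0$ shows that $P$ is constant. We
now work on the slice $s=0$.

In case (a), the matrix in \eqref{two} is invertible, so $Q$ is constant.

In case (b), fix $h\in\R^2$. By \eqref{two}, $\omega=W(y+h)-W(y)$ is a $C^2$ solution of
a linear uniformly elliptic equation in the plane, and $\omega=O(|y|^{1+\beta})$.
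Nirenberg's estimate \cite[Theorem 12.4]{GT} states that
$[D\omega]_{C^{\beta_1}(B_R)}\le CR^{-1-\beta_1}\sup_{B_{2R}}|\omega|$ for some
$\beta_1(\lambda,\Lambda)>0$. If $\beta<\beta_1$, then $D\omega$ is constant, so
$Q(y+h)=Q(y)$.

In case (c), take the first form of the inequality; the second reduces to it by
replacing $W$ with $-W$. Subtracting a quadratic, assume $Q(0)=0$. The operator
$\mathcal G(X)=\inf_yA(y)(X-Q(y))$ is concave and uniformly elliptic, and
$\mathcal G(D^2W)=0$. The Evans--Krylov theorem \cite[Theorem 6.6]{CC} gives
$[D^2W]_{C^{\beta_2}(B_R)}\le CR^{-2-\beta_2}\sup_{B_{2R}}|W|$ for some
$\beta_2(d,\lambda,\Lambda)>0$. Since $W=O(|y|^{2+\beta})$, the Hessian is constant if
$\beta<\beta_2$.
\end{proof}

Fix this $\beta$. Write $J'w$ for the derivatives of $w$ of order less than $2r$.

\begin{lemma}\label{apriori}
Let $w(s)$ be bounded in $C^{2r+\beta}$ and Lipschitz in $s\in[0,S]$. Let $w_s=P+f$
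a.e., with $P$ continuous. Put $Q=D^{2r}w$ and $N=1+\|Jw\|_\infty$, and suppose that
\[
\|w\|_\infty+|w(0)|_{2r+\beta}+\sup_s|f(s)|_\beta\le K,\qquad|P|\le KN .
\]
Suppose that for $\dist(x,x')\le1$ relation \eqref{two} holds, and in case (c) also the
one-sided inequality of Lemma \ref{liouville}, up to an error of at most
\begin{equation}\label{error}
K\big(N\dist(x,x')^\beta+|J'w(x)-J'w(x')|\big).
\end{equation}
Then $\sup_s|w(s)|_{2r+\beta}\le C(K)$, and $Jw$ is $\beta$-H\"older in $x$ with
constant $C(K)$.
\end{lemma}

\begin{proof}
Let $M=1+\sup_s|w(s)|_{2r+\beta}$. The hypotheses give $|w_s(s)|_\beta\le CM$. By
interpolation, at distances at most $1$, the function $J'w$ is Lipschitz with respect
to $\dist$ and $Q$ is $\beta$-H\"older in $x$, with constants $CM$. Hence $P$ is also
$\beta$-H\"older in $x$ with constant $CM$. It remains to bound $M$.

Extend $w$ and $P$ to $s<0$ by their values at $s=0$, and put $f=-P(0,\cdot)$ there.
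The equation and the relations persist, and now $\sup_s|f(s)|_\beta\le CN$.

Suppose there is a sequence $w_k$ with the same $K$ and $M_k\to\infty$. Since
$\|w_k\|_\infty\le K$, interpolation gives $N_k=o(M_k)$. So there are points
$x_k=(s_k,y_k)$, unit vectors $e_k$, lengths $\ell_k>0$ and a constant $c>0$ with
\[
|Q_k(s_k,y_k+\ell_ke_k)-Q_k(x_k)|\ge cM_k\ell_k^\beta .
\]
The left side is $O(N_k)$, so $\ell_k\to0$. Let $T_k$ be the Taylor polynomial of degree
$2r$ of $w_k(s_k,\cdot)$ at $y_k$. For $s\le0$, put
$(\hat s,\hat y)=(s_k+\ell_k^{2r}s,\,y_k+\ell_ky)$ and
\[
W_k(s,y)=\frac1{M_k\ell_k^{2r+\beta}}\Big(w_k(\hat s,\hat y)-T_k(\hat y)
-\int_{s_k}^{\hat s}\big(P_k(x_k)+f_k(\theta,y_k)\big)d\theta\Big).
\]
Then
\[
D^{2r}W_k=\frac{Q_k(\hat s,\hat y)-Q_k(x_k)}{M_k\ell_k^\beta},\qquad
\partial_sW_k=\frac{P_k(\hat s,\hat y)-P_k(x_k)}{M_k\ell_k^\beta}+o(1),
\]
where the $o(1)$ is locally uniform. Both quotients vanish at the origin and have
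bounded $\beta$-H\"older seminorms. Also $|W_k(0,y)|\le C|y|^{2r+\beta}$. Along a
subsequence, $W_k$ and the two quotients converge locally uniformly to $W$, $D^{2r}W$
and $W_s$, and $e_k\to e$.

After division by $M_k\ell_k^\beta$, the error \eqref{error} is
$O(N_k/M_k+\ell_k^{1-\beta})$ on compact sets, which tends to zero. By compactness of
$\mathcal A$, the limit $W$ satisfies the hypotheses of Lemma \ref{liouville}. But
$|D^{2r}W(0,e)-D^{2r}W(0,0)|\ge c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $u$ be a solution on $\Delta_S$. By Proposition \ref{local}(iii),
$u\in X^\alpha_S$. Put $V(s)=u(s,s)$. Below, $K$ depends only on the data.

\emph{Step 1: dependence on $t$.} For $t'<t$, the difference
$\omega=u(t,\cdot)-u(t',\cdot)$ solves $\omega_s=A\,J\omega+f$. Here $A\in\mathcal A$ is
an average of $F_z$, and $|f|\le\Lambda|t-t'|$. No derivative $F_{\bar z}$ appears,
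because the two equations contain the same diagonal term. Lemma \ref{measurable}(i)
gives
\begin{equation}\label{lip}
|u(t,s)-u(t',s)|_\gamma\le K|t-t'| .
\end{equation}

\emph{Step 2: the diagonal.} Let $P(x)=F^\sharp(x,JV(x))$ and
$E(s)=V(s)-\int_0^sP\,d\theta$. For $s<s'$,
\[
E(s')-E(s)=u(s',s)-u(s,s)+\int_s^{s'}\big(u_s(s',\theta)-u_s(\theta,\theta)\big)d\theta .
\]
The integral is $o(s'-s)$ in the supremum norm, uniformly in $s$. Summing over fine
partitions and using \eqref{lip}, we get $|E(s')-E(s)|_\gamma\le K|s'-s|$. Therefore
\begin{equation}\label{diag}
V_s=F^\sharp(x,JV)+f\ \text{ a.e.},\qquad\sup_s|f(s)|_\gamma\le K .
\end{equation}
Fix $z_0=Jg(0,0)$. Then $F^\sharp(x,JV)=F^\sharp(x,z_0)+A(JV-z_0)$ with
$A\in\mathcal A$, so Lemma \ref{measurable}(i) bounds $\|V\|_\infty$. Integrating
$F_z^\sharp$ along segments and using (H3) gives \eqref{two} up to the error
\eqref{error}. In case (c), the tangent inequality for $q\mapsto F^\sharp$ gives the
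one-sided relation. By Lemma \ref{apriori}, $JV$ is bounded and $\beta$-H\"older in $x$,
with constant $K$.

\emph{Step 3: off the diagonal.} Fix $t$, and let $w=u(t,\cdot)$ and
$P=F(t,x,Jw,JV)$. Steps 1 and 2 give $\|w\|_\infty\le K$. Integrate $DF$ along the
segment between the jets at $x$ and $x'$. The part containing $F_z$ gives \eqref{two},
up to lower derivatives. By (H3) and Step 2, the part containing $F_{\bar z}$ and the
explicit dependence on $x$ contribute at most $KN\dist(x,x')^\beta$. Integrating from a
fixed point of $\cO$ gives $|P|\le KN$ in the same way. The one-sided relation in case
(c) is again the tangent inequality. Lemma \ref{apriori} with $f=0$ now yields
$\|u\|_{X^\beta}\le K$.

\emph{Step 4: continuation.} Interpolating between this bound and \eqref{lip} gives a
uniform modulus of continuity of $Ju$ in $t$. Proposition \ref{local}(iii) then gives
$\|u\|_{X^\alpha}\le M$. If the jets of the maximal solution stay away from
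$\partial\cO$, Proposition \ref{local}(i) restarts it from any time with a fixed step.
It therefore reaches $s=T$. The stability estimate is Proposition \ref{linear}, with
$\Gamma=I$, applied to $u-\hat u$.
\end{proof}

\subsection{The Counterexample}

\begin{proof}[Proof of Theorem \ref{blowup}]
It suffices to treat $d=m=2$. For $d>2$, let $G$ act on the upper left $2\times2$
blocks, add $\sum_{i\ge3}q^a_{ii}$ to $G^a$, and take the solution independent of the
new variables. For $m>2$, add heat equations with zero data.

We place the singularity at $s=0$. For $s<0$ put $\tau=-s$ and $\rho=|y|/\sqrt\tau$, and
let $\theta$ be the polar angle of $y$. For $X\in\Sy^2$ put
$\mathsf d(X)=X_{11}-X_{22}+2iX_{12}$. Then
$\lambda_{\min}(X)=\frac12(\tr X-|\mathsf d(X)|)$.

\emph{Step 1: the first component.} Fix $\mu\in C^\infty(\R)$ with $\mu=0$ on
$(-\infty,2]$, $\mu=1$ on $[3,\infty)$, and $\mu'>0$ on $(2,3)$. Let
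\[
U=\tau\int_0^\rho\xi\,\mu(\xi)\,d\xi .
\]
Its Hessian has tangential eigenvalue $\mu$ and radial eigenvalue $\mu+\rho\mu'$. Hence
\begin{equation}\label{U}
\begin{gathered}
\lambda_{\min}(D^2U)=\mu(\rho),\qquad\mathsf d(D^2U)=\rho\mu'e^{2i\theta},\qquad
\Delta U=\Theta(\rho):=2\mu+\rho\mu',\\
U_s=Z(\rho),\qquad Z(0)=0,\qquad Z'=\tfrac12\rho^2\mu' .
\end{gathered}
\end{equation}

\emph{Step 2: the second component.} For $\epsilon\in(0,1)$ let
\[
k_-(\rho)=\rho^4\sum_{j\ge0}\frac{4!}{(j+4)!}\Big(\frac{\epsilon\rho^2}4\Big)^j,\qquad
k_+(\rho)=\rho^{-4}\sum_{j=0}^3\frac1{j!}\Big(\frac{\epsilon\rho^2}4\Big)^j .
\]
Applied to $\tau\rho^n\cos4\theta$, the operators $\partial_s$ and $\Delta$ give
$(\frac n2-1)\rho^n\cos4\theta$ and $(n^2-16)\rho^{n-2}\cos4\theta$. Comparing
coefficients shows that $\tau k_\pm\cos4\theta$ both solve $\epsilon W_s=\Delta W$.
Choose a smooth $k$ equal to $k_-$ on $[0,2.4]$ and to $k_+$ on $[2.6,\infty)$, and let
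\[
W=\tau k(\rho)\cos4\theta .
\]
Then $W$ is smooth for $s<0$, and $W_s$ and $D^2W$ are bounded. Moreover
$W_s-\epsilon^{-1}\Delta W=b(\rho)\cos4\theta$, where $b$ is smooth and supported in
$[2.4,2.6]$. On that interval, \eqref{U} gives $\rho=\mu^{-1}(\lambda_{\min}(D^2U))$ and
$\cos4\theta=\operatorname{Re}(\mathsf d^2)/|\mathsf d|^2$, with
$\mathsf d=\mathsf d(D^2U)\ne0$. Both are smooth functions of $D^2U$. After a cutoff we
obtain $G_0\in C_c^\infty(\Sy^2)$ with
\begin{equation}\label{W}
W_s=\epsilon^{-1}\Delta W+G_0(D^2U)\qquad\text{for all }s<0,\ y\in\R^2.
\end{equation}

\emph{Step 3: reading $\rho$ from $D^2W$.} We claim that, for small $\epsilon$, there
are smooth functions $N_\pm$ on $\Sy^2$, constant outside a compact set, such that
\begin{equation}\label{read}
\begin{aligned}
N_-(D^2W)&\le2\ \text{ for }\rho\le2,&\qquad
N_-(D^2W)&=\rho\ \text{ for }2\le\rho\le2.4,\\
N_+(D^2W)&\ge3\ \text{ for }\rho\ge3,&\qquad
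N_+(D^2W)&=\rho\ \text{ for }2.6\le\rho\le3 .
\end{aligned}
\end{equation}
Consider the polynomial map
$(\mathcal X,\mathcal Y)(X)=\big((\tr X/\epsilon)^2,|\mathsf d(X)|^2\big)$ on $\Sy^2$,
and put $c=\cos^24\theta$. Where $k=k_\pm$, a computation in polar coordinates shows
that its value at $D^2W$ is
\[
\Pi_\pm(\rho,c)=\Big(c\,\big(\tfrac12\rho k_\pm'-k_\pm\big)^2,\ \
c\,\big(k_\pm''-k_\pm'/\rho+16k_\pm/\rho^2\big)^2
+64(1-c)\big((k_\pm/\rho)'\big)^2\Big).
\]
As $\epsilon\to0$, these maps converge in $C^1$ on the rectangle
$[\frac12,5]\times[-1,2]$, namely
\[
\Pi_-\to(c\rho^8,\ 576\rho^4),\qquad\Pi_+\to(9c\rho^{-8},\ 1600\rho^{-12}).
\]
The limits are embeddings, so $\Pi_\pm$ are embeddings of the rectangle for small
$\epsilon$. Hence there are smooth $n_\pm$ on $\R^2$ with $n_\pm\circ\Pi_\pm=\rho$ on
$[1,4]\times[0,1]$. We may take $n_--1$ and $n_+-4$ compactly supported. Furthermore,
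$\mathcal Y(D^2W)$ converges uniformly to $576\rho^4$ on $\rho\le2.4$, and uniformly to
$1600\rho^{-12}$ on $\rho\ge2.6$.

Choose smooth $\chi_\pm:\R\to[0,1]$ as follows. The function $\chi_-$ is $0$ below
$576(1.2)^4$ and $1$ above $576(1.8)^4$. The function $\chi_+$ is $0$ below
$1600(3.8)^{-12}$ and $1$ above $1600(3.2)^{-12}$. Put
\[
N_-=1+\chi_-(\mathcal Y)\big(n_-(\mathcal X,\mathcal Y)-1\big),\qquad
N_+=4+\chi_+(\mathcal Y)\big(n_+(\mathcal X,\mathcal Y)-4\big).
\]
For small $\epsilon$, $N_-(D^2W)$ equals $1$ for $\rho\le1$, lies in $[1,\rho]$ for
$1\le\rho\le2$, and equals $\rho$ for $2\le\rho\le2.4$. Similarly, $N_+(D^2W)$ equals
$4$ for $\rho\ge4$, lies in $[\rho,4]$ for $3\le\rho\le4$, and equals $\rho$ for
$2.6\le\rho\le3$. This proves \eqref{read}. We now fix $\epsilon$.

The range of $D^2U$ is compact and $\lambda_{\min}(D^2U)=\mu(\rho)$. So there are
$\vartheta_\pm\in C_c^\infty(\Sy^2;[0,1])$ such that $\vartheta_-(D^2U)$ is $1$ for
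$\rho\le2.2$ and $0$ for $\rho\ge2.4$, while $\vartheta_+(D^2U)$ is $0$ for $\rho\le2.6$
and $1$ for $\rho\ge2.8$. Define
\[
\varrho(X,X')=2.5+\vartheta_-(X)\big(N_-(X')-2.5\big)+\vartheta_+(X)\big(N_+(X')-2.5\big).
\]
By \eqref{read}, $\varrho(D^2U,D^2W)=\rho$ when $\rho\in[2,2.2]\cup[2.8,3]$. When $\rho$
lies in one of the intervals
\begin{equation}\label{intervals}
(-\infty,2],\qquad[2.2,2.8],\qquad[3,\infty),
\end{equation}
the value $\varrho(D^2U,D^2W)$ lies in the same interval. Let $L\ge1$ be a Lipschitz
constant for $G_0$ and $\varrho$, and let $\eta=1/(32L^2)$.

\emph{Step 4: the equation for $U$.} For $\kappa\in(0,1)$ let $\mathcal R=Z-\kappa\Theta$,
extended by zero to $\rho<0$. Take a smooth $\chi:\R\to[0,1]$ that is $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. Put $w=\chi(\mathcal R'/(\eta\kappa))$ and
\[
\mathcal P(\rho)=\int_0^\rho w\mathcal R',\qquad
H(\rho)=\int_0^\rho(1-w)\mathcal R',\qquad\text{so that }\mathcal R=\mathcal P+H .
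\]
At any point of $(2,3)$ where $w<1$, we have $\mathcal R'<2\eta\kappa$, and thus
$\frac12\rho^2\mu'\le\kappa(2\eta+\max|\Theta'|)$. As $\kappa\to0$, such points approach
$\{2,3\}$, where $\Theta'$ vanishes. Fix $\kappa$ so small that they all lie outside
$[2.2,2.8]$ and satisfy $|\Theta'|\le\eta$. At those points
$-\eta\kappa\le\mathcal R'<2\eta\kappa$. Therefore $|H'|\le2\eta\kappa$ everywhere, and
$H$ is constant on each interval in \eqref{intervals}. In particular
$H(\rho)=H(\varrho(D^2U,D^2W))$.

The derivative $\mathcal P'$ is nonnegative and has compact support in $(2,3)$. So
$\mathcal P=\Phi\circ\mu$, where $\Phi$ is smooth, nondecreasing, and constant on
$(-\infty,2\delta_0]$ and on $[1-2\delta_0,\infty)$ for some $\delta_0>0$. Choose
$\delta\in(0,\delta_0)$ so that $\rho\mu'<\delta$ implies
$\mu\notin[\delta_0,1-\delta_0]$. Let $\psi$ be smooth and even, with $|\psi'|\le1$,
$\psi$ constant near $0$, and $\psi(\xi)=|\xi|$ for $|\xi|\ge\delta$. Then
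\[
\tilde\lambda(X)=\tfrac12\big(\tr X-\psi(|\mathsf d(X)|)\big)
\]
is smooth. It is nondecreasing in each direction $\xi\otimes\xi$, because
$|\mathsf d(\xi\otimes\xi)|=|\xi|^2$. If $\rho\mu'\ge\delta$, then
$\tilde\lambda(D^2U)=\mu$. Otherwise $|\tilde\lambda(D^2U)-\mu|\le\delta$, and both
numbers lie in the same interval of constancy of $\Phi$. In both cases
$\Phi(\tilde\lambda(D^2U))=\mathcal P(\rho)$. We have shown that
\begin{equation}\label{Ueq}
U_s=\kappa\Delta U+\Phi\big(\tilde\lambda(D^2U)\big)+H\big(\varrho(D^2U,D^2W)\big).
\end{equation}

\emph{Step 5: ellipticity.} Let $\nu=\sqrt\kappa/(4L)$, and define
\[
G^1(q)=\kappa\tr q^1+\Phi(\tilde\lambda(q^1))+H\big(\varrho(q^1,q^2/\nu)\big),\qquad
G^2(q)=\epsilon^{-1}\tr q^2+\nu G_0(q^1).
\]
All derivatives of $G$ of positive order are bounded. By \eqref{W} and \eqref{Ueq}, the
pair $(U,\nu W)$ solves $u_s=G(D^2u)$ for $s<0$. For $|\xi|=1$, let $a_{ij}$ be the
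derivative of $G^i$ with respect to $q^j$ in the direction $\xi\otimes\xi$. At every
$q$,
\[
a_{11}\ge\kappa-2\eta\kappa L\ge\frac\kappa2,\qquad
|a_{12}|\le\frac{2\eta\kappa L}\nu=\frac{\sqrt\kappa}4,\qquad
|a_{21}|\le\nu L=\frac{\sqrt\kappa}4,\qquad a_{22}\ge1 .
\]
Hence
$\sum a_{ij}v_iv_j\ge\frac\kappa2v_1^2+v_2^2-\frac{\sqrt\kappa}2|v_1v_2|
\ge\frac\kappa4|v|^2$.

\emph{Step 6: localization.} Take $\varphi\in C_c^\infty(\R^2)$ equal to $1$ on
$\{|y|\le1\}$. For $-\frac1{16}\le s<0$ let $u=\varphi\cdot(U,\nu W)$ and
$f=u_s-G(D^2u)$. Then $f=0$ for $|y|\le1$. For $|y|\ge\frac34$ we have $\rho\ge3$, and
there $U$ and $W$ are polynomials in $s$ with coefficients smooth in $y$. In that region
the same formulas define $f$ for all $s$. Multiply this extension by a smooth function
of $y$ that is $0$ for $|y|\le\frac34$ and $1$ for $|y|\ge1$. The result is a smooth
extension of $f$ to $s\ge0$.

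The functions $u_s$ and $Ju$ are bounded for $s<0$. Finally, $D^2u^1(s,0)=0$, whereas
$D^2u^1(s,y)=I$ for $3\sqrt{-s}\le|y|\le1$. So $D^2u$ has no limit at $(0,0)$. Shifting
time by $\frac1{16}$ completes the proof.
\end{proof}

\subsection{The Games}

\begin{proof}[Proof of Theorem \ref{hjb}]
We reverse time. Assumption \ref{ass} gives (H1) and all the conditions on $F$ in (H2)
and (H3). Only those on $F^\sharp$ need attention. The assertions about equilibria
follow from Proposition \ref{verification} and uniqueness. The last assertion of the
theorem is Theorem \ref{global}(a).

In case (i), $F$ is affine in $q$, and $F^\sharp=\min_\pi\cH^1$ is concave in $q$. In
case (ii), $u^1+u^2$ solves a homogeneous linear equation and so vanishes. The system
then reduces to a scalar equation with $F^\sharp=\min_{\pi^1}\max_{\pi^2}\cH^1$. In both
cases the envelope theorem shows that $F_z^\sharp$ is the derivative of $\cH^1$ in
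$(p,q)$ at $\phi$, which is bounded and elliptic. The increments of $F^\sharp$ in $x$
are bounded by those of $\cH^1$, uniformly in $\pi$. Theorem \ref{global} applies.

We turn to (iii). Constants $C,C_0,C_1$ depend only on $d,m,\lambda,\sup|\Sigma|$, while
$K$ may depend on all the data.

\emph{Step 1: small time.} The $(a,c)$ block of $F^\sharp_q$ is
$\delta_{ac}\hat\Sigma+\partial_{q^c}\hat\Sigma:q^a+\partial_{q^c}L^a$. Conjugation by
$\Gamma=\operatorname{diag}\big((1+|q^a|)^{-1}\big)$ multiplies it by
$(1+|q^c|)/(1+|q^a|)$. By (W$_\varepsilon$), the result is
$\delta_{ac}\hat\Sigma+O(\varepsilon)$, which is elliptic for small $\varepsilon$. So
Proposition \ref{local} applies, and it suffices to prove an a priori estimate.

\emph{Step 2: lower-order bounds.} Each $u^a(t,\cdot)$ solves a scalar linear equation
with bounded coefficients. Apply Lemma \ref{measurable}(i) to each component. As in the
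proof of Theorem \ref{global}, we get \eqref{lip}, the bound $\|V\|_\infty\le K$, and
\begin{equation}\label{Va}
V^a_s=\hat\Sigma:D^2V^a+L^a+f^a,\qquad\sup_s|f(s)|_\gamma\le K .
\end{equation}
Extend $V$ and the coefficients to $s<0$ by their values at $s=0$, and define $f$ there
so that \eqref{Va} still holds. The leading coefficient is within $\varepsilon$ of the
Lipschitz matrix $\Sigma(s,y,\pi_0)$, for any fixed $\pi_0\in U$. For small
$\varepsilon$, the interior $W^{1,2}_p$ estimate with $p=2(d+2)$ therefore holds, by
perturbation of the constant-coefficient estimate \cite[Chapter VII]{Lieb}. It bounds
$D^2V$ in $L^p$ on unit cylinders. By Sobolev embedding, $DV$ is bounded and
$\frac12$-H\"older in $x$, with constant $K$.

\emph{Step 3: an excess inequality.} Fix $x_0=(s_0,y_0)$ and a number
$\theta\in(0,1)$ to be chosen. Let
$\mathcal Q_k=(s_0-\theta^{2k},s_0]\times B_{\theta^k}(y_0)$. Write $q^a=D^2V^a$, let
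$\bar q^a_k$ be its mean on $\mathcal Q_k$, and let $E_k^a$ be the root mean square of
$q^a-\bar q_k^a$ on $\mathcal Q_k$. Put
\[
N_k^a=1+|\bar q_k^a|,\qquad e_k=\sum_a\min(1,E_k^a/N_k^a).
\]
Let $\bar\Psi=(\bar\Sigma,\bar L)=\Psi(x_0,DV(x_0),\bar q_k)$. On $\mathcal Q_k$ we have
\[
|\Psi(x,DV,q)-\bar\Psi|\le
C\varepsilon\sum_c\min\Big(1,\frac{|q^c-\bar q_k^c|}{N_k^c}\Big)+K\theta^{k\gamma}.
\]
To see this, change one $q^c$ at a time. Use the derivative bound in (W$_\varepsilon$)
if $|q^c-\bar q^c_k|\le N^c_k/2$, and the oscillation bound otherwise. It follows that
\[
V^a_s-\bar\Sigma:D^2V^a=\bar L^a+f^a(s,y_0)+\mathcal E^a,
\]
where the root mean square of $\mathcal E^a$ on $\mathcal Q_k$ is at most
\[
\mathsf r=(C\varepsilon+K\theta^{k\gamma})E_k^a
+(C\varepsilon e_k+K\theta^{k\gamma})N_k^a .
\]
Solve $v_s-\bar\Sigma:D^2v=\mathcal E^a\mathbf 1_{\mathcal Q_k}$ on $\R^d$ with zero
initial data. By the $L^2$ estimate, $D^2v$ has root mean square at most $C\mathsf r$ on
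$\mathcal Q_k$. The function $D^2(V^a-v)-\bar q_k^a$ solves the homogeneous equation in
$\mathcal Q_k$. Its interior derivative estimates give
\[
E^a_{k+1}\le C_0\theta E_k^a+C_0\theta^{-(d+2)/2}\mathsf r .
\]
Fix $\theta$ with $C_0\theta\le\frac18$. For small $\varepsilon$, and for $k\ge k_0$ with
$k_0$ depending on $K$, we obtain
\begin{equation}\label{excess}
E^a_{k+1}\le\tfrac14E_k^a+(C_1\varepsilon e_k+K\theta^{k\gamma})N_k^a,\qquad
|N^a_{k+1}-N_k^a|\le C_1E_k^a,
\end{equation}
with $C_1\ge1$. The second inequality just compares the two means.

\emph{Step 4: the Hessian is bounded.} Let $M_k^a=N_k^a+4C_1E_k^a\ge1$. By
\eqref{excess},
\[
\frac{M^a_{k+1}}{M^a_k}
\le1-\frac{2C_1E_k^a}{N_k^a+4C_1E_k^a}+4C_1^2\varepsilon e_k+K\theta^{k\gamma}
\le1-\frac25\min\Big(1,\frac{E_k^a}{N_k^a}\Big)+4C_1^2\varepsilon e_k+K\theta^{k\gamma}.
\]
Take logarithms and sum over $a$. If $20mC_1^2\varepsilon\le1$, then
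\[
\sum_a\log M^a_{k+1}\le\sum_a\log M^a_k-\tfrac15e_k+K\theta^{k\gamma}.
\]
By Step 2, $M^a_{k_0}\le K$. Summing over $k$ therefore gives $N^a_k\le K$ for all
$k\ge k_0$, and $\sum_{k\ge k_0}e_k\le K$.

\emph{Step 5: the Hessian is H\"older continuous.} Let $\eta=1/(4C_1)$. If $e_k\le\eta$,
then $N^a_{k+1}\ge\frac34N_k^a$, and \eqref{excess} gives
\begin{equation}\label{contract}
e_{k+1}\le\tfrac43\big(\tfrac14+mC_1\varepsilon\big)e_k+K\theta^{k\gamma}
\le\tfrac12e_k+K\theta^{k\gamma}.
\end{equation}
Since $\sum e_k\le K$, there is an index $k_1$, bounded independently of $x_0$, at which
$e_{k_1}\le\eta$ and the last term of \eqref{contract} is at most $\eta/2$. By induction,
$e_k\le\eta$ and \eqref{contract} hold for all $k\ge k_1$. Hence
$E_k^a\le K\theta^{k\beta}$, where $\beta\in(0,\gamma)$ is chosen with
$\theta^\beta>\frac12$. Campanato's criterion \cite[Chapter IV]{Lieb} shows that $D^2V$
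is bounded and $\beta$-H\"older in $x$, with constant $K$.

The feedback $\bar\pi$ is therefore $\beta$-H\"older, and (S) gives
$\|u\|_{X^\beta}\le K$. The solution continues to the whole horizon as in Step 4 of the
proof of Theorem \ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogame}]
Take $G,f,g$ and the solution $u$ from Theorem \ref{blowup}, with $m=2$. Let $R$ be more
than twice the supremum of $|(Ju,Ju)|$. We use the notation of Section \ref{example},
and write $c$ for the opponent of player $a$. Player $a$ chooses
$(\mathsf x_a,\mathsf e_a)\in\mathbb B(\Sy^d)\times\mathbb B(\Sy^d)$. The terminal cost
is $g^a$, the drift is zero, $\sigma=(2\Sigma)^{1/2}$, and for $0<\delta\le\frac14$
\[
\Sigma=I+\delta(\mathsf x_1'+\mathsf x_2')\ge\tfrac12I,\qquad
h^a=-\delta\mathsf x_a^0+|\mathsf e_a-\mathsf x_c|^2
+\ell^a(\mathsf x_c,\mathsf e_c)+f^a(T-s,y).
\]
The function $\ell^a$, chosen below, depends only on the opponent's control. By
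\eqref{min}, the unique Nash point is $\mathsf x_a=\mathsf X(q^a)$,
$\mathsf e_a=\mathsf X(q^c)$. At this point
\[
\cH^a=\tr q^a-\delta\sqrt{1+|q^a|^2}+\delta\,\mathsf X(q^c)':q^a
+\ell^a\big(\mathsf X(q^c),\mathsf X(q^a)\big)+f^a .
\]
The map $\mathsf X$ has the smooth left inverse $-\mathsf x'/\mathsf x^0$ on
$\{\mathsf x^0>0\}$. So we can choose a smooth, compactly supported $\ell^a$ for which
this expression equals $G^a(q)+f^a$ whenever $|q|\le R$. Assumption \ref{ass} holds.
After time reversal, the nonlinearity on $\cO$ is
\[
F^a=G^a(\bar q)+f^a+\hat\Sigma(\bar q):(q^a-\bar q^a).
\]
Thus $F_z$ is elliptic, and $F_z+F_{\bar z}=G_q(\bar q)+O(\delta R)$ is elliptic once
$\delta$ is small. This proves (i). The function $u$, taken independent of $t$, solves
the system until time $T_*$, which proves (ii).

Suppose that a H\"older TC-NE exists on $[0,T]$. By Proposition \ref{verification} and
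the uniqueness of the static Nash point, its costs form a solution
$\tilde u\in X^\beta_T$ of the system, for some $\beta>0$. If $\tilde u=u$ up to a time
less than $T_*$, then the jets of $\tilde u$ remain well inside $\cO$ for a while longer,
and Proposition \ref{local}(ii) extends the equality. Hence $\tilde u=u$ for all
$s<T_*$. But $D^2\tilde u$ is continuous at $s=T_*$, which contradicts Theorem
\ref{blowup}(iii).
\end{proof}

\end{document}
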